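\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step~#1.}}
\allowdisplaybreaks

\title{A Tight Approximation Algorithm for\\ Metric Maximum Quadratic Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ vertices with non-negative pairwise flows and $n$ points of a metric space, the metric maximum quadratic assignment problem asks for a bijection from vertices to points that maximizes the sum of flow times distance over all pairs. We give a deterministic $(1/2-\eps)$-approximation algorithm for every fixed $\eps>0$. The best previous ratio was $(e-1)/(2e)\approx 0.316$ (SODA 2009). We also show that a ratio of $1/2+\eps$ is NP-hard to achieve, so the approximation threshold of the problem is exactly $1/2$. The result combines three algorithms. The first charges all flow to the edges of a matching, and finds $O(n^2)$ such chargings whose weighted average is the original flow. The second and the third find a matching of the points that suits a given charging. Together, these two form an approximation scheme for the maximum priority matching problem, for which the best previous ratio was $1/\ln 4\approx0.721$.
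\end{abstract}

\section{Introduction}
Let $V$ be a set of $n$ vertices with a non-negative \emph{flow} $w(ij)$ between every two of them, and let $X$ be a set of $n$ points with a non-negative \emph{distance} $d(uv)$ between every two of them. An \emph{assignment} is a bijection $\pi:V\to X$. The Maximum Quadratic Assignment Problem (MaxQAP) asks for an assignment maximizing the sum of $w(ij)\,d(\pi(i)\pi(j))$ over all pairs $ij$. When $d$ satisfies the triangle inequality, the problem is called \emph{Metric MaxQAP}. The flow remains arbitrary.

Different flows give different classical problems. If $w$ is the indicator of a Hamiltonian cycle, we get metric MAX TSP. Disjoint $k$-paths or $k$-cycles give maximum weight path or cycle packing on metric graphs. A single clique gives maximum dispersion, and disjoint cliques give maximum clustering with given cluster sizes.

This paper determines the approximation threshold of Metric MaxQAP.

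\subsection{Related work}
Arkin, Hassin, and Sviridenko~\cite{AHS} gave a $1/4$-approximation algorithm for Metric MaxQAP. Nagarajan and Sviridenko~\cite{NS} raised the ratio to $\frac12(1-\frac1e)\approx0.316$, and we know of no later improvement. Both algorithms first fix a greedy matching of the points, and then decide which vertices are sent to which matched pair. They lose a factor of $1/2$ by the triangle inequality, and a second constant factor in distributing the vertices.

On the negative side, Makarychev, Manokaran, and Sviridenko~\cite{MMS} gave a randomized reduction from Label Cover to general MaxQAP. Their instances have distances $0$ and $1$. Adding $1$ to all distances gives a metric, and shows that ratios of $1/2+\eps$ are hard for Metric MaxQAP under randomized reductions. The range between $0.316$ and $1/2$ has remained open.

We will also need the Maximum Priority Matching (MPM) problem. Here we are given priorities $c_1\geq c_2\geq\cdots\geq0$, and the $k$-th longest edge of a matching contributes $c_k$ times its length. The robust matchings of Hassin and Rubinstein~\cite{HR02} yield a ratio of $1/\sqrt2$ for MPM, which Matuschke, Skutella, and Soto~\cite{MSS} improved to $1/\ln4$.

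\subsection{Our results}
We improve the ratio for Metric MaxQAP from $0.316$ to $1/2-\eps$ (Theorem~\ref{thm:main}) and the ratio for MPM from $0.721$ to $1-\eps$ (Theorem~\ref{thm:mpm}). Both algorithms are deterministic, and the degree of the polynomial in their running time does not depend on $\eps$. We complement them by showing that, unless $\mathrm{P}=\mathrm{NP}$, Metric MaxQAP has no $(1/2+\eps)$-approximation algorithm (Theorem~\ref{thm:hard}) and MPM has no FPTAS (Theorem~\ref{thm:mpmhard}). Theorem~\ref{thm:hard} is a derandomization of the reduction in~\cite{MMS}.

Our approach has parallels with the work of Zhao and Xiao~\cite{ZX} on maximum weight 3-path packing. They charge each edge of an optimal packing to the matching edges at its endpoints, and reason about the total charge $\eta_e$ of each matching edge $e$. They then use a linear program to trade off solutions built on maximum weight matchings of two different sizes. We use a similar charging, with their notation, for an arbitrary flow.

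Our first algorithm ignores the metric. It chooses a matching of the \emph{vertices} and charges the flow of every edge to a matching edge that it meets. If a matched pair $e$ is placed on two points at distance $\ell$, in random order, then the flow charged to $e$ earns at least $\eta_e\ell/2$ in expectation. The main observation is that there is a distribution over chargings under which the expected charge of \emph{every} edge equals its flow. Hence, on average, the charging loses nothing against an optimal assignment, and the second loss of~\cite{AHS,NS} disappears.

It remains to find a matching of the points that gives long edges to large charges. If there are $k$ equal charges, this is a maximum weight matching of size $k$. For general charges we must trade off all sizes at once, which is exactly MPM. Our second algorithm solves MPM almost optimally when the first few priorities are equal. Our third algorithm removes this restriction by combining a small optimal matching with a large matching found by the second algorithm.

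\subsection{Further related work}
\textbf{General distances.}
Quadratic assignment goes back to Koopmans and Beckmann~\cite{KB}. Without the triangle inequality, MaxQAP admits a ratio of $\Omega(1/\sqrt n)$, while a ratio of $2^{-\log^{1-\eps}n}$ would give randomized quasi-polynomial algorithms for NP~\cite{MMS}.

\textbf{Special flows.}
Hassin, Rubinstein, and Tamir~\cite{HRT} obtained a ratio of $1/2$ for maximum dispersion and for clusters of equal size. For clusters of arbitrary given sizes, robust matchings give $1/(2\sqrt2)$~\cite{HR02}. In terms of the size $k$ of the smallest cluster, ratios of $\frac12-\frac3k$~\cite{HR06} and $\frac12-\frac2k+\frac1{k(k-1)}$~\cite{CTS} are known. Theorem~\ref{thm:main} gives $1/2-\eps$ for all cluster sizes. Some sparse flows allow larger ratios, such as $7/8$ for metric MAX TSP~\cite{KM}; see~\cite{ZX} for an overview of path and cycle packing.

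\section{Preliminaries}\label{sec:prelim}
We view an instance of Metric MaxQAP as two complete graphs on $n$ nodes: $G=(V,E)$ with flows $w$, and $H=(X,F)$ with lengths $d$. By scaling, flows and lengths are non-negative integers. A function on edges is extended to edge sets by summation. Two edges \emph{meet} if they have a common endpoint; in particular, every edge meets itself. For an assignment $\pi$ and an edge $e=ij$, we write $\pi(e)\coloneqq\pi(i)\pi(j)$ and
\[
\val(\pi)\coloneqq\sum_{e\in E}w(e)\,d(\pi(e)).
\]
We fix an optimal assignment $\pi^*$ and set $\OPT\coloneqq\val(\pi^*)$. We may suppose that $w(E)>0$. Maximum weight matchings, and basic feasible solutions of linear programs, can be computed in polynomial time~\cite{Edm,GLS}.

A \emph{priority sequence} is a non-increasing sequence $c=(c_1,c_2,\dots)$ of non-negative rationals. For a matching $N$ in $H$, let $d_k(N)$ be the length of its $k$-th longest edge, with $d_k(N)\coloneqq0$ for $k>|N|$. MPM asks for a matching $N$ maximizing
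\[
\Phi_c(N)\coloneqq\sum_{k\geq1}c_k\,d_k(N).
\]
In an instance of MPM we take $c_k=0$ for $k>n/2$, and we do \emph{not} require $d$ to be a metric. An incomplete graph can thus be completed with edges of length $0$.

We use two elementary facts. First, if the edges $f\in N$ are given distinct positive integer ranks $r(f)$, then the rearrangement inequality gives
\begin{equation}\label{eq:rank}
\Phi_c(N)\geq\sum_{f\in N}c_{r(f)}\,d(f).
\end{equation}
Second, for $B\subseteq F$ and $\tau\geq0$, let $n_\tau(B)$ be the number of edges of $B$ longer than $\tau$. Since $d_k(N)>\tau$ exactly when $k\leq n_\tau(N)$, we have
\begin{equation}\label{eq:layer}
\Phi_c(N)=\int_0^\infty C(n_\tau(N))\,\mathrm{d}\tau,\qquad\text{where } C(s)\coloneqq c_1+\dots+c_s.
\end{equation}

Throughout, $q\geq8$ is an integer that controls the accuracy.

\section{The First Algorithm}\label{sec:first}
An \emph{ordered matching} is a sequence $S=(e_1,\dots,e_t)$ of vertex-disjoint edges of $G$. An edge of $G$ is \emph{free} if it meets no edge of $S$. Every other edge is \emph{charged to} the first edge of $S$ that it meets. Thus each $e_k$ is charged to itself. The \emph{charge vector} $\eta_S$ is defined on $E$ by
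\[
\eta_S(e)\coloneqq
\begin{cases}
\text{the total flow of the edges charged to $e$}, & \text{if $e\in S$},\\
w(e), & \text{if $e$ is free},\\
0, & \text{otherwise}.
\end{cases}
\]
Charging only moves flow, so $\eta_S(E)=w(E)$. The empty sequence has charge vector $w$.

We call $S$ \emph{complete} if every free edge has flow $0$. In this case $\eta_S$ vanishes outside $S$, and the only \emph{child} of $S$ is $S$ itself. Otherwise, the children of $S$ are the sequences $S+e$ obtained by appending a free edge $e$ with $w(e)>0$.

Our first algorithm, Alg.1, grows a family of ordered matchings.

\step{1} Let $\cS$ consist of the empty sequence.

\step{2} Repeat the following $\lfloor n/2\rfloor$ times.
\begin{itemize}
\item Let $\cS'$ be the set of all children of members of $\cS$.
\item Find a basic feasible solution $\lambda$ of the system
\begin{equation}\label{eq:lp}
\sum_{S\in\cS'}\lambda_S\,\eta_S(e)=w(e)\quad(e\in E),\qquad\qquad\lambda_S\geq0\quad(S\in\cS').
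\end{equation}
\item Set $\cS\coloneqq\{S\in\cS'\mid\lambda_S>0\}$.
\end{itemize}

\step{3} Return $\cS$.
\medskip

For example, suppose that the flow is $1$ on the three edges of a path and $0$ elsewhere. On these edges, the children of the empty sequence have charge vectors $(2,0,1)$, $(0,3,0)$, and $(1,0,2)$. Their average is $(1,1,1)$, the original flow.

\subsection{The analysis}
The example is typical: appending a free edge with probability proportional to its flow preserves the charge vector in expectation. The calculation is in the spirit of random pivoting~\cite{ACN}. The use of basic solutions to keep the distribution small is a technique of Buchbinder and Feldman~\cite{BF}.

\begin{lemma}\label{lem:child}
For every ordered matching $S$, the vector $\eta_S$ is a convex combination of the charge vectors of the children of $S$.
\end{lemma}
\begin{proof}
This is trivial if $S$ is complete. Otherwise, let $R$ be the set of free edges, so that $w(R)>0$. We show that for every $e'\in E$,
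\begin{equation}\label{eq:mart}
\sum_{e\in R}\frac{w(e)}{w(R)}\,\eta_{S+e}(e')=\eta_S(e').
\end{equation}

\textbf{Case~1: $e'\notin R$.} Appending $e$ only moves flow from free edges to the free edge $e$. Hence $\eta_{S+e}(e')=\eta_S(e')$ for all $e\in R$.

\textbf{Case~2: $e'\in R$.} Let $R'$ be the set of free edges that meet $e'$, including $e'$. Then $\eta_{S+e}(e')$ equals $w(R')$ if $e=e'$, equals $0$ if $e\in R'\setminus\{e'\}$, and equals $w(e')$ if $e\in R\setminus R'$. The left side of~\eqref{eq:mart} is therefore
\[
\frac{w(e')}{w(R)}\cdot w(R')+\frac{w(R)-w(R')}{w(R)}\cdot w(e')=w(e')=\eta_S(e').\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:family}
Alg.1 runs in polynomial time. It returns at most $\binom n2$ complete ordered matchings, and $w$ is a convex combination of their charge vectors.
\end{lemma}
\begin{proof}
After Step~1, $w$ lies in the convex hull of $\{\eta_S\mid S\in\cS\}$. If this holds before a round of Step~2, then~\eqref{eq:lp} is feasible by Lemma~\ref{lem:child}. Summing its equations and using $\eta_S(E)=w(E)>0$, we see that every solution has $\sum_S\lambda_S=1$. So the property also holds after the round.

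A basic solution has at most $|E|=\binom n2$ positive entries. Hence each system has at most $|E|^2$ variables, and its coefficients are integers between $0$ and $w(E)$. Finally, after $t$ rounds each member of $\cS$ is complete or has $t$ edges, and an ordered matching with $\lfloor n/2\rfloor$ edges leaves no free edge.
\end{proof}

The next lemma turns charges into value. Orienting matched pairs at random is also the way in which~\cite{AHS,NS} exploit the metric, and it is our only use of the triangle inequality.

\begin{lemma}\label{lem:flip}
Let $S$ be a complete ordered matching, and let $f_e$ $(e\in S)$ be pairwise disjoint edges of $H$. One can find in deterministic polynomial time an assignment $\pi$ with
\[
\val(\pi)\geq\frac12\sum_{e\in S}\eta_S(e)\,d(f_e).
\]
\end{lemma}
\begin{proof}
For each $e\in S$, toss an independent fair coin to choose one of the two bijections from the endpoints of $e$ to those of $f_e$. Send the other vertices to the other points by a fixed bijection.

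Suppose that $ij$ is charged to $e$, and write $f_e=uv$. If $ij=e$, then $d(\pi(ij))=d(f_e)$. Otherwise, we may assume that $i$ is an endpoint of $e$ and $j$ is not. Fix all coins except that of $e$. This fixes the point $x=\pi(j)\notin\{u,v\}$, and the conditional expectation of $d(\pi(ij))$ is $\frac12(d(ux)+d(vx))\geq\frac12d(f_e)$. Multiplying by $w(ij)$ and summing over all charged edges proves the bound for the expectation of $\val(\pi)$.

Each term of $\val(\pi)$ depends on at most two coins. So we can compute conditional expectations and fix the coins one at a time without decreasing the expectation.
\end{proof}

Choosing the edges $f_e$ so as to maximize the bound of Lemma~\ref{lem:flip} is an instance of MPM, whose priorities are the sorted charges. The next two sections deal with this problem.

\section{The Second Algorithm}\label{sec:second}
We call an instance of MPM \emph{flat} if $c_1=c_2=\dots=c_{2q^3}$. Our second algorithm, Alg.2, is a local search for flat instances. As in non-oblivious local search (see, e.g.,~\cite{FW14}), it is guided by a modified objective. As in the Frank--Wolfe method~\cite{FW56}, it finds its moves by maximizing a linearization of that objective.

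\step{1} Define $a_k\coloneqq\max_{1\leq j\leq k}c_j(j/k)^q$ for $k\geq1$, and $a_0\coloneqq a_1$. Let $N$ consist of one longest edge.

\step{2} Give each edge $f\in F$ the weight
\[
g(f)\coloneqq\int_0^{d(f)}a_{n_\tau(N)}\,\mathrm{d}\tau,
\]
and find a matching $N^\circ$ maximizing $g(N^\circ)$.

\step{3} Using Lemma~\ref{lem:pieces} below, find disjoint non-empty sets $P_1,\dots,P_t\subseteq N^\circ$ such that
\begin{itemize}
\item each $P_i$ has at most $q$ edges;
\item no edge of $N$ meets edges from two different sets $P_i$;
\item $\sum_ig(P_i)\geq(1-2/q)\,g(N^\circ)$.
\end{itemize}
Let $Q_i$ be the set of edges of $N$ that meet an edge of $P_i$, and let $N_i\coloneqq(N\setminus Q_i)\cup P_i$.

\step{4} If $\Phi_a(N_i)>(1+\frac1{qn})\Phi_a(N)$ for some $i$, set $N\coloneqq N_i$ and go to Step~2. Otherwise, return $N$.
\medskip

Each $N_i$ is a matching. The sets $Q_i$ are pairwise disjoint, and each has at most $2q$ edges.

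\subsection{The analysis}
Step~3 is the usual cutting of alternating paths and cycles into short pieces.

\begin{lemma}\label{lem:pieces}
The sets required in Step~3 exist and can be found in polynomial time.
\end{lemma}
\begin{proof}
Form a graph whose nodes are the edges of $N^\circ$, joining two nodes if some edge of $N$ meets both. Every node has degree at most $2$, so every component is a path or a cycle. Consider a component with $r>q$ nodes, and number them $0,\dots,r-1$ in order. For a shift $j$, delete the nodes $(j+iq)\bmod r$ with $0\leq i<\lceil r/q\rceil$. The remaining pieces have fewer than $q$ nodes. Each node is deleted for a fraction $\lceil r/q\rceil/r\leq2/q$ of the $r$ shifts, so some shift deletes at most a fraction $2/q$ of the $g$-weight of the component. Apply such a shift to each component with more than $q$ nodes, and let $P_1,\dots,P_t$ be the components of the resulting graph.
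\end{proof}

Next we show that the sequence $a$ varies slowly and defines nearly the same objective as $c$. Let $A(s)\coloneqq a_1+\dots+a_s$ and $\rho\coloneqq1-1/q$.

\begin{lemma}\label{lem:smooth}
For a flat instance, the sequence $a$ is non-increasing, and
\begin{enumerate}
\item[(a)] $a_l\geq\rho\,a_k$ whenever $0\leq k\leq l\leq k+2q$;
\item[(b)] $\rho\,\Phi_a(N')\leq\Phi_c(N')\leq\Phi_a(N')$ for every matching $N'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k\geq1$ we have $a_k\geq c_k$, and so $a_{k+1}=\max\{c_{k+1},(\frac k{k+1})^qa_k\}\leq a_k$. Flatness gives $a_0=a_1=\dots=a_{2q^3}=c_1$.

For (a), we may thus assume $l>2q^3$. Let $k'\coloneqq\max\{k,2q^3\}$. Then $a_{k'}=a_k$ and $1\geq k'/l\geq1-2q/l\geq1-1/q^2$. By the definition of $a$ and Bernoulli's inequality, $a_l\geq(k'/l)^qa_{k'}\geq\rho\,a_k$.

For (b), the second inequality follows from $a_k\geq c_k$. For the first, let $\Delta_i\coloneqq c_i-c_{i+1}\geq0$. Then $c_j=\sum_{i\geq j}\Delta_i$ and $C(s)=\sum_i\Delta_i\min\{i,s\}$. For $j\leq k$,
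\[
c_j(j/k)^q=\sum_{i\geq j}\Delta_i(j/k)^q\leq\sum_{i\geq1}\Delta_i\min\{1,(i/k)^q\},
\]
so the right side is an upper bound on $a_k$. The sum $\sum_{k=1}^s\min\{1,(i/k)^q\}$ is at most $s$, and it is also at most $i+\int_i^\infty(i/z)^q\,\mathrm{d}z=i/\rho$. Hence $A(s)\leq\sum_i\Delta_i\min\{i,s\}/\rho=C(s)/\rho$. Now apply~\eqref{eq:layer}.
\end{proof}

The following two lemmas concern one iteration of Steps~2--4. They say that $g$ never underestimates the gain of a change, and nearly predicts the gain of a small change. Both use the identity
\begin{equation}\label{eq:g}
g(B)=\int_0^\infty a_{n_\tau(N)}\,n_\tau(B)\,\mathrm{d}\tau\qquad(B\subseteq F).
\end{equation}

\begin{lemma}\label{lem:upper}
Every matching $N'$ satisfies $\Phi_a(N')-\Phi_a(N)\leq g(N')-g(N)$. In particular, $g(N)\leq\Phi_a(N)$.
\end{lemma}
\begin{proof}
Since $a$ is non-increasing, $A(s')-A(s)\leq a_s(s'-s)$ for all integers $s,s'\geq0$. Take $s=n_\tau(N)$ and $s'=n_\tau(N')$, integrate over $\tau$, and use~\eqref{eq:layer} and~\eqref{eq:g}. The second claim is the case $N'=\emptyset$.
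\end{proof}

\begin{lemma}\label{lem:lower}
For each $i$, we have $\Phi_a(N_i)-\Phi_a(N)\geq\rho\,g(P_i)-\rho^{-1}g(Q_i)$.
\end{lemma}
\begin{proof}
Fix $\tau$, and let $s\coloneqq n_\tau(N)$, $x\coloneqq n_\tau(P_i)\leq q$, and $y\coloneqq n_\tau(Q_i)\leq2q$. Then $n_\tau(N_i)=s+x-y$.

If $x\geq y$, then $A(s+x-y)-A(s)$ is a sum of $x-y$ terms $a_k$ with $s<k\leq s+q$. Each is at least $\rho\,a_s$ by Lemma~\ref{lem:smooth}(a). If $x<y$, then $A(s)-A(s+x-y)$ is a sum of $y-x$ terms $a_k$ with $s-2q<k\leq s$. Each is at most $\rho^{-1}a_s$ by the same lemma. In both cases,
\[
A(s+x-y)-A(s)\geq a_s(\rho x-\rho^{-1}y).
\]
Integrating over $\tau$ proves the lemma.
\end{proof}

We can now bound the quality of Alg.2.

\begin{lemma}\label{lem:flat}
On a flat instance, Alg.2 runs in time polynomial in $q$ and the input size, and its output $N$ satisfies $\Phi_c(N)\geq(1-7/q)\,\Phi_c(N')$ for every matching $N'$.
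\end{lemma}
\begin{proof}
Let $D$ be the largest length. The initial value of $\Phi_a(N)$ is $a_1D$, and no matching has value above $na_1D$. So there are $O(qn\log n)$ iterations. Only $a_0,\dots,a_n$ are used, and their bit length is polynomial in $q$ and the input size. The integrand in Step~2 is a step function with at most $n$ pieces. This proves the time bound.

Consider the last iteration. Since $t\leq n$ and no $N_i$ is accepted,
\begin{align*}
\frac1q\,\Phi_a(N)&\geq\sum_{i=1}^t\bigl(\Phi_a(N_i)-\Phi_a(N)\bigr)\\
&\geq\rho\Bigl(1-\frac2q\Bigr)g(N^\circ)-\rho^{-1}g(N)\\
&\geq\Bigl(1-\frac3q\Bigr)\bigl(g(N')-g(N)\bigr)-\frac5q\,g(N)\\
&\geq\Bigl(1-\frac3q\Bigr)\bigl(\Phi_a(N')-\Phi_a(N)\bigr)-\frac5q\,\Phi_a(N).
\end{align*}
Here the second inequality uses Lemma~\ref{lem:lower} and the properties in Step~3. The third uses $g(N^\circ)\geq g(N')$, $\rho(1-2/q)\geq1-3/q$, and $\rho^{-1}\leq1+2/q$. The fourth uses Lemma~\ref{lem:upper}.

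Rearranging gives $(1+3/q)\Phi_a(N)\geq(1-3/q)\Phi_a(N')$, and hence $\Phi_a(N)\geq(1-6/q)\Phi_a(N')$. By Lemma~\ref{lem:smooth}(b), $\Phi_c(N)\geq\rho(1-6/q)\Phi_c(N')\geq(1-7/q)\Phi_c(N')$.
\end{proof}

\section{The Third Algorithm}\label{sec:third}
Our third algorithm, Alg.3, accepts any instance of MPM. It serves the first $K$ priorities by an optimal small matching, gives up the next $K$, and serves the rest by Alg.2. It performs the following steps for every $K\in\{2^jq^3\mid0\leq j<q\}$ and every $\theta\in\{0\}\cup\{d(f)\mid f\in F\}$, and returns the candidate with the largest value of $\Phi_c$.

\step{1} Find a matching $M_1$ with at most $K$ edges that maximizes $\Phi_c(M_1)$.

\step{2} Let $c'_k\coloneqq\min\{c_k,c_{2K}\}$ and $d'(f)\coloneqq\min\{d(f),\theta\}$. Run Alg.2 with priorities $c'$ and lengths $d'$, and call its output $M_2$.

\step{3} Let $M_3$ be the set of edges of $M_2$ that meet no edge of $M_1$. Record the candidate $M_1\cup M_3$.
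\medskip

The instance in Step~2 is flat because $2K\geq2q^3$.

\subsection{The analysis}
Step~1 can be carried out with a standard kernel.

\begin{lemma}\label{lem:kernel}
The matching $M_1$ can be found in $2^{O(K\log K)}$ times polynomial time.
\end{lemma}
\begin{proof}
Scan the edges from longest to shortest. Keep an edge if each of its endpoints lies in fewer than $2K$ edges kept so far, and stop when $4K^2$ edges are kept or all edges are scanned. We claim that some optimal choice of $M_1$ uses only kept edges. The lemma then follows by trying all sets of at most $K$ kept edges.

Take an optimal choice with as few unkept edges as possible, and suppose that it contains an unkept edge $f$. Its other edges cover a set $Y$ of at most $2K-2$ points. If $f$ was scanned, then some endpoint of $f$ lies in $2K$ kept edges at least as long as $f$, and one of them avoids $Y$. If $f$ was not scanned, then $4K^2$ kept edges are at least as long as $f$, and at most $2K(2K-2)$ of them have an endpoint in $Y$. In either case we can replace $f$ by a kept edge without decreasing $\Phi_c$, a contradiction.
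\end{proof}

\begin{lemma}\label{lem:general}
Let $Z$ be the optimal value of the MPM instance. The output $N$ of Alg.3 satisfies $\Phi_c(N)\geq(1-8/q)Z$.
\end{lemma}
\begin{proof}
Let $N^*$ be an optimal matching and $d_k^*\coloneqq d_k(N^*)$. For a given $K$, write $Z=Z_1+Z_2+Z_3$, where
\[
Z_1\coloneqq\sum_{k\leq K}c_kd^*_k,\qquad Z_2\coloneqq\sum_{K<k\leq2K}c_kd^*_k,\qquad Z_3\coloneqq\sum_{k>2K}c_kd^*_k.
\]
The $q$ intervals $(K,2K]$ tried by Alg.3 are disjoint, so we can fix $K$ with $Z_2\leq Z/q$. Consider the candidate for this $K$ and $\theta=d^*_{2K}$. The $K$ longest edges of $N^*$ are feasible in Step~1, so $\Phi_c(M_1)\geq Z_1$.

Let $Z_0\coloneqq2Kc_{2K}\theta$, and note that $Z_0\leq Z_1+Z_2$. In the instance of Step~2, the matching $N^*$ has value exactly $Z_0+Z_3$, which is at most $Z$. By Lemma~\ref{lem:flat}, the value of $M_2$ in that instance is at least $Z_0+Z_3-7Z/q$. Its first $2K$ terms contribute at most $Z_0$. Since $c'_k=c_k$ for $k>2K$ and $d'\leq d$, we get
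\begin{equation}\label{eq:tail}
\sum_{k>2K}c_k\,d_k(M_2)\geq Z_3-7Z/q.
\end{equation}

Step~3 deletes at most $2K$ edges of $M_2$, so $d_k(M_3)\geq d_{2K+k}(M_2)$ for all $k\geq1$. Give the $k$-th longest edge of $M_1$ rank $k$, and the $k$-th longest edge of $M_3$ rank $2K+k$. By~\eqref{eq:rank} and~\eqref{eq:tail},
\[
\Phi_c(M_1\cup M_3)\geq\Phi_c(M_1)+\sum_{k\geq1}c_{2K+k}\,d_{2K+k}(M_2)\geq Z_1+Z_3-7Z/q\geq(1-8/q)Z.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:mpm}
For every $\eps\in(0,1)$, MPM has a deterministic $(1-\eps)$-approximation algorithm with running time $2^{2^{O(1/\eps)}}L^{O(1)}$, where $L$ is the input size.
\end{theorem}
\begin{proof}
Run Alg.3 with $q=\lceil8/\eps\rceil$. The ratio is given by Lemma~\ref{lem:general}. There are $O(qn^2)$ pairs $(K,\theta)$, and $K\leq2^qq^3$. So the running time follows from Lemmas~\ref{lem:flat} and~\ref{lem:kernel}.
\end{proof}

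\section{The Trade-Off}\label{sec:trade}
We return to Metric MaxQAP. Run Alg.1 to obtain the family $\cS$. For each $S\in\cS$, let $c^S$ list the charges $\eta_S(e)$, $e\in S$, in non-increasing order, followed by zeros. Run Alg.3 on $H$ with priorities $c^S$. Extend its output arbitrarily to a matching $N_S$ with $\lfloor n/2\rfloor$ edges, which does not decrease its value. If $e\in S$ is the $k$-th edge in the order of $c^S$, let $f_e$ be the $k$-th longest edge of $N_S$. Lemma~\ref{lem:flip} now gives an assignment $\pi_S$. Our final algorithm returns the best of these assignments.

\begin{lemma}\label{lem:each}
For every $S\in\cS$, we have $\val(\pi_S)\geq\bigl(\frac12-\frac4q\bigr)\sum_{e\in E}\eta_S(e)\,d(\pi^*(e))$.
\end{lemma}
\begin{proof}
Since $\pi^*$ is a bijection, $N'\coloneqq\{\pi^*(e)\mid e\in S\}$ is a matching in $H$. Applying Lemma~\ref{lem:flip}, Lemma~\ref{lem:general}, and~\eqref{eq:rank} in turn, we get
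\[
\val(\pi_S)\geq\frac12\,\Phi_{c^S}(N_S)\geq\Bigl(\frac12-\frac4q\Bigr)\Phi_{c^S}(N')\geq\Bigl(\frac12-\frac4q\Bigr)\sum_{e\in S}\eta_S(e)\,d(\pi^*(e)).
\]
As $S$ is complete, $\eta_S$ vanishes outside $S$.
\end{proof}

A single one of these bounds may be weak, because $\pi^*$ may map all edges of $S$ to short edges. The solution of~\eqref{eq:lp} supplies multipliers that balance them.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2)$, Metric MaxQAP has a deterministic $(1/2-\eps)$-approximation algorithm with running time $2^{2^{O(1/\eps)}}L^{O(1)}$, where $L$ is the input size.
\end{theorem}
\begin{proof}
Let $q=\lceil4/\eps\rceil$. By Lemma~\ref{lem:family}, there are $\lambda_S\geq0$ with $\sum_{S\in\cS}\lambda_S=1$ and $\sum_{S\in\cS}\lambda_S\eta_S=w$. By Lemma~\ref{lem:each},
\begin{align*}
\max_{S\in\cS}\val(\pi_S)\geq\sum_{S\in\cS}\lambda_S\,\val(\pi_S)
&\geq\Bigl(\frac12-\eps\Bigr)\sum_{e\in E}\Bigl(\sum_{S\in\cS}\lambda_S\,\eta_S(e)\Bigr)d(\pi^*(e))\\
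&=\Bigl(\frac12-\eps\Bigr)\sum_{e\in E}w(e)\,d(\pi^*(e))=\Bigl(\frac12-\eps\Bigr)\OPT.
\end{align*}
Apart from at most $\binom n2$ calls to Alg.3, all steps take polynomial time.
\end{proof}

\begin{remark}\label{rem:linear}
Directed flows are covered by adding the flows in the two directions of each pair. The formulation in~\cite{AHS} also allows a non-negative linear term $\sum_ib(i,\pi(i))$. Take the better of our assignment and an assignment maximizing the linear term. Averaging the two with weights $2/3$ and $1/3$ shows that this gives a ratio of $1/3-\eps$ for that formulation.
\end{remark}

\section{The Hardness}\label{sec:hard}
\subsection{Metric MaxQAP}
The reduction of Makarychev, Manokaran, and Sviridenko~\cite{MMS} replaces the vertices of a Label Cover instance by clouds, and joins the clouds by random bipartite graphs. We keep their construction, but take the bipartite graphs from a non-malleable extractor and duplicate one side. Goldreich and Wigderson~\cite{GW} used such extractors in a similar way, to construct graphs without approximate automorphisms.

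A Label Cover instance consists of a simple bipartite graph $(U,W,\Gamma)$ with $\Gamma\neq\emptyset$, an alphabet $\Sigma$, and a relation $\Pi_{uv}\subseteq\Sigma\times\Sigma$ for every $uv\in\Gamma$. Its \emph{value} is the largest fraction of edges $uv$ whose pair of labels lies in $\Pi_{uv}$, over all labelings $U\cup W\to\Sigma$. We rely on two published results.

\begin{lemma}[\cite{ALMSS,AS,Raz}]\label{lem:lc}
For every $\delta>0$ there is an alphabet $\Sigma$ for which it is NP-hard to distinguish Label Cover instances of value $1$ from those of value at most $\delta$.
\end{lemma}

\begin{lemma}[\cite{Li}]\label{lem:ext}
There is a constant $\gamma\in(0,1)$ and, for all large $\ell$, a polynomial-time computable function $\Ext:\{0,1\}^\ell\times\{0,1\}^\ell\to\{0,1\}^m$ with $m=\Omega(\ell)$ that has the following property. Let $\mathbf x$ and $\mathbf y$ be independent random strings in $\{0,1\}^\ell$, neither of which takes any value with probability above $2^{-(1-\gamma)\ell}$. Let $h_1,h_2:\{0,1\}^\ell\to\{0,1\}^\ell$ be maps, at least one of which has no fixed point. Then
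\[
\bigl(\Ext(\mathbf x,\mathbf y),\ \Ext(h_1(\mathbf x),h_2(\mathbf y))\bigr)\qquad\text{and}\qquad\bigl(\mathbf z,\ \Ext(h_1(\mathbf x),h_2(\mathbf y))\bigr)
\]
are at statistical distance at most $2^{-\Omega(\ell/\log\ell)}$, where $\mathbf z$ is an independent uniform string in $\{0,1\}^m$.
\end{lemma}

Fix $\delta=2^{-p}$ for an integer $p\geq1$. Take an instance from Lemma~\ref{lem:lc}, and set
\[
s\coloneqq|U|+|W|,\qquad\ell\coloneqq\lceil(7/\gamma)\log_2s\rceil,\qquad r\coloneqq2^{(1-\gamma)\ell},\qquad b\coloneqq\lfloor2^\ell/s\rfloor.
\]
By adding isolated vertices, we may assume that $s\geq\max\{|\Sigma|,\delta^{-2}\}$, that $m\geq p$, and that the distance in Lemma~\ref{lem:ext} is at most $\delta^2/2$. Since $s\geq4$, we have $b\geq2^\ell/(2s)\geq s^6r/2\geq2s^5r$.

Call a pair of strings $(x,y)$ \emph{good} if the first $p$ bits of $\Ext(x,y)$ are zero. For $\mathbf x,\mathbf y$ as in Lemma~\ref{lem:ext},
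\begin{equation}\label{eq:good}
\bigl|\Pr[(\mathbf x,\mathbf y)\text{ is good}]-\delta\bigr|\leq\delta^2/2.
\end{equation}
Let $h_1,h_2$ also be as in that lemma, and suppose that neither $h_1(\mathbf x)$ nor $h_2(\mathbf y)$ takes any value with probability above $1/r$. Then~\eqref{eq:good} applies to this pair too, and so
\begin{equation}\label{eq:both}
\Pr[(\mathbf x,\mathbf y)\text{ and }(h_1(\mathbf x),h_2(\mathbf y))\text{ are both good}]\leq\delta(\delta+\delta^2/2)+\delta^2/2\leq2\delta^2.
\end{equation}

Choose disjoint sets $B_v\subseteq\{0,1\}^\ell$ of size $b$ for $v\in U\cup W$. We build two bipartite graphs.
\begin{itemize}
\item The left vertices of $G_0$ are the strings $x\in B_u$ with $u\in U$. Its right vertices are the pairs $(y,i)$ with $y\in B_v$, $v\in W$, and $1\leq i\leq s^4$. We join $x$ and $(y,i)$ if $uv\in\Gamma$ and $(x,y)$ is good.
\item The points of $H_0$ are the pairs in $V(G_0)\times\Sigma$. For $x\in B_u$ and $y\in B_v$, we join the left point $(x,\sigma)$ and the right point $(y,i,\sigma')$ if $x$ and $(y,i)$ are adjacent in $G_0$ and $(\sigma,\sigma')\in\Pi_{uv}$.
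\end{itemize}
Thus every point of $H_0$ has a \emph{string} and a \emph{label}. Both graphs can be built in polynomial time. An injection $\varphi:V(G_0)\to V(H_0)$ \emph{preserves} an edge of $G_0$ if it maps it to an edge of $H_0$.

\begin{lemma}\label{lem:gap}
If the Label Cover instance has value $1$, then some injection preserves all edges of $G_0$. If it has value at most $\delta$, then no injection preserves more than $16\delta|E(G_0)|$ edges.
\end{lemma}
\begin{proof}
For the first claim, take a labeling that satisfies all relations. Map each vertex $z$ whose string lies in $B_v$ to the point formed by $z$ and the label of $v$.

For the second claim, let $\Lambda\coloneqq|\Gamma|s^4b^2$. This is the number of tuples $(uv,i,x,y)$ with $uv\in\Gamma$, $1\leq i\leq s^4$, $x\in B_u$, and $y\in B_v$. By~\eqref{eq:good}, $|E(G_0)|\geq\delta\Lambda/2$. Fix an injection $\varphi$, and let $h(z)$ and $\sigma(z)$ be the string and the label of $\varphi(z)$. We count the preserved edges $\{x,(y,i)\}$ in three cases.

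\textbf{Case~1: $\varphi(y,i)$ is a left point.} There are at most $s^2b$ left points, and each right vertex of $G_0$ has degree at most $sb$. So there are at most $s^3b^2\leq\Lambda/s\leq\delta^2\Lambda$ such edges.

In the other two cases $\varphi(y,i)$ is a right point, and hence $\varphi(x)$ is a left point.

\textbf{Case~2: $h(x)=x$ and $h(y,i)=y$.} Then $(x,y)$ is good and $(\sigma(x),\sigma(y,i))\in\Pi_{uv}$. At most $\delta\Lambda$ tuples satisfy the latter condition. Indeed, choosing a uniform $i$ and an independent uniform string from each set $B_v$ defines, through $\sigma$, a random labeling, and this labeling satisfies at most a fraction $\delta$ of $\Gamma$.

Now fix $uv$ and $i$. Partition $B_u$ according to $\sigma(x)$, and $B_v$ according to $\sigma(y,i)$. Each partition has at most $s$ classes. So at most $2srb\leq b^2/s^4\leq\delta^2b^2$ pairs $(x,y)$ involve a class of size below $r$. In the product of two classes of size at least $r$, at most a fraction $2\delta$ of the pairs are good, by~\eqref{eq:good}, and the pair of labels is constant. Summing over $uv$ and $i$, this case has at most $\delta^2\Lambda+2\delta\cdot\delta\Lambda=3\delta^2\Lambda$ edges.

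\textbf{Case~3: $h(x)\neq x$ or $h(y,i)\neq y$.} Both $(x,y)$ and $(h(x),h(y,i))$ are good. We count the edges with $h(x)\neq x$; those with $h(y,i)\neq y$ are counted in the same way. Fix $uv$ and $i$, and let $\mathbf x$ and $\mathbf y$ be independent and uniform on $B_u$ and $B_v$. Define $h_1(x)\coloneqq h(x)$ if $x\in B_u$ and $h(x)\neq x$, and let $h_1$ flip the last bit of every other string. Then $h_1$ has no fixed point. Define $h_2(y)\coloneqq h(y,i)$ on $B_v$, and extend $h_2$ arbitrarily.

At most $s^5$ points share a string, and $\varphi$ is injective. So each string has at most $s^5+1\leq b/r$ preimages in $B_u$ under $h_1$, and in $B_v$ under $h_2$. Hence~\eqref{eq:both} applies and bounds the number of pairs $(x,y)$ by $2\delta^2b^2$. Summing over $uv$ and $i$, and adding the count for $h(y,i)\neq y$, this case has at most $4\delta^2\Lambda$ edges.

Altogether, at most $8\delta^2\Lambda\leq16\delta|E(G_0)|$ edges are preserved.
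\end{proof}

\begin{theorem}\label{thm:hard}
For every $\eps>0$, it is NP-hard to approximate Metric MaxQAP with ratio $1/2+\eps$, even when all flows are in $\{0,1\}$ and all distances are in $\{1,2\}$.
\end{theorem}
\begin{proof}
Choose $\delta=2^{-p}<\eps/8$. Add isolated vertices to $G_0$ until it has as many nodes as $H_0$. Let $w$ be $1$ on the edges of $G_0$ and $0$ elsewhere. Let $d$ be $2$ on the edges of $H_0$ and $1$ elsewhere, which is a metric. By Lemma~\ref{lem:gap}, $\OPT=2|E(G_0)|$ if the Label Cover value is $1$. If the value is at most $\delta$, then $\OPT\leq(1+16\delta)|E(G_0)|<(\frac12+\eps)\cdot2|E(G_0)|$. The theorem follows from Lemma~\ref{lem:lc}.
\end{proof}

\begin{remark}
Fix a rational $\beta>1/2$, and suppose that $d(uv)\leq\beta(d(ux)+d(vx))$ for all distinct points $u,v,x$. Then the approximation threshold is $1/(2\beta)$. For the algorithm, the factor $1/2$ in Lemma~\ref{lem:flip} becomes $1/(2\beta)$. For the hardness, replace the distance $2$ by $2\beta$.
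\end{remark}

\subsection{Maximum priority matching}
Fujita, Kobayashi, and Makino~\cite{FKM} proved that the related problem of finding a most robust matching is NP-hard. The following short reduction shows that the dependence on $1/\eps$ in Theorem~\ref{thm:mpm} cannot be made polynomial unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:mpmhard}
MPM is NP-hard, and it has no FPTAS unless $\mathrm P=\mathrm{NP}$.
\end{theorem}
\begin{proof}
In Numerical Matching with Target Sums, we are given positive integers $x_1,\dots,x_m$, $y_1,\dots,y_m$, and $t_1\geq\dots\geq t_m$ with $\sum_kt_k=\sum_ix_i+\sum_jy_j$. We must decide whether the $x_i$ can be paired with the $y_j$ so that the sums are $t_1,\dots,t_m$. This is NP-complete even when all numbers are bounded by a polynomial in $m$~\cite[problem SP17]{GJ}.

Take points $u_1,\dots,u_m,v_1,\dots,v_m$. Let $d(u_iv_j)\coloneqq1-1/(x_i+y_j)$, let all other lengths be $0$, and let $c_k\coloneqq t_k^2$ for $k\leq m$. Deleting edges of length $0$ and adding edges cannot decrease $\Phi_c$, so we need only consider matchings $N$ with $m$ edges of the form $u_iv_j$. Let $s_1\geq\dots\geq s_m$ be the sums $x_i+y_j$ on the edges of $N$. Since $\sum_ks_k=\sum_kt_k$,
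\[
\Phi_c(N)=\sum_{k=1}^mt_k^2\Bigl(1-\frac1{s_k}\Bigr)=\sum_{k=1}^m(t_k^2-t_k)-\sum_{k=1}^m\frac{(s_k-t_k)^2}{s_k}.
\]
So the optimum equals $\sum_k(t_k^2-t_k)$ for a yes-instance, and is smaller by at least $1/\max_{i,j}(x_i+y_j)$ for a no-instance. The relative gap is inverse polynomial in $m$, so an FPTAS would detect it.
\end{proof}

\section{Conclusion}
We have shown that Metric MaxQAP can be approximated with every constant ratio below $1/2$, and with no constant ratio above $1/2$ unless $\mathrm P=\mathrm{NP}$. The algorithm rests on an exact decomposition of the flow into charged matchings and on an approximation scheme for MPM.

Two questions remain. The first is whether the ratio $1/2$ itself can be attained in polynomial time. By Theorem~\ref{thm:mpmhard}, one cannot expect to get it by solving MPM exactly. The second concerns the formulation with a linear term, whose threshold lies between $1/3$ and $1/2$ by Remark~\ref{rem:linear} and Theorem~\ref{thm:hard}.

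\end{document}
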